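\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Equivariant quantization without Casimir operators]
{Conformally equivariant quantization for spinning particles:
a short proof without Casimir operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
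Michel proved that, on a conformally flat spin manifold of even dimension $n$,
the conformally equivariant superization and quantization exist and are unique
unless the shift of weights is a positive integer multiple of $1/n$. We give a
short elementary proof. A Fourier transform reduces the problem to finding a
polynomial that is killed by $n$ commuting operators and has a prescribed value
at the origin. One computation shows that there is at most one such polynomial,
and a dimension count then shows that there is one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $M$ be a conformally flat pseudo-Riemannian spin manifold of even
dimension $n$. In a conformal chart the metric is a multiple of
$\eta=\operatorname{diag}(\pm1)$. We raise and lower indices with $\eta$ and use
the summation convention. The conformal Lie algebra $\g$ is spanned by the
translations $\partial_i$, the linear fields $x_i\partial_j-x_j\partial_i$ and
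$x^j\partial_j$, and the mutually commuting fields
\[
Y_i=x^jx_j\,\partial_i-2x_i\,x^j\partial_j .
\]
(If $n=2$, we fix an atlas with M\"obius transition maps, so that $\g$ does not
depend on the chart.) Fix $\lambda,\mu\in\R$ and put $\nu=\mu-\lambda$. The
theorem concerns three $\g$-modules from \cite{Mgeo,M}.

\begin{itemize}
\item $\sD$ consists of the differential operators from spinor
$\lambda$-densities to spinor $\mu$-densities. A field $X$ acts by
$A\mapsto L^\mu_XA-AL^\lambda_X$, where $L_X$ is Kosmann's Lie derivative
\cite{K}. Besides its usual order, an operator has a \emph{Hamiltonian order},
in which a covariant derivative counts $2$ and Clifford multiplication by a
$1$-form counts $1$. Let $\sD_{k,\kappa}$ be the space of operators of order
$\le k$ and Hamiltonian order $\le 2k+\kappa$.
\item $\sS$ is the graded module associated with the Hamiltonian order, and
$\sS_{k,\kappa}$ is the image of $\sD_{k,\kappa}$ in its part of degree
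$2k+\kappa$.
\item $\sT=\bigoplus\sT_{k,\kappa}$, where
$\sT_{k,\kappa}=\sS_{k,\kappa}/\sS_{k-1,\kappa+2}$.
\end{itemize}
Geometrically \cite{Mgeo}, $\sS$ is the space of fibrewise polynomial functions
on the supercotangent bundle, twisted by $\nu$-densities, with its Hamiltonian
action. The space $\sT_{k,\kappa}$ consists of the sections of
$S^kTM\otimes\Lambda^\kappa T^*_\C M$ twisted by $(\nu-\kappa/n)$-densities.

An \emph{equivariant superization} is a module isomorphism $\fS:\sT\to\sS$ that
maps each $\sT_{k,\kappa}$ into $\sS_{k,\kappa}$ and is a right inverse of the
projection $\sS_{k,\kappa}\to\sT_{k,\kappa}$. An \emph{equivariant
quantization} is a module isomorphism $\cQ:\sS\to\sD$ that preserves principal
symbols. That is, for $P\in\sS_{k,\kappa}$:
\begin{itemize}
\item[(Q1)] $\cQ P$ lies in $\sD_{k,\kappa}$, and its image in $\sS_{k,\kappa}$
is $P$;
\item[(Q2)] the usual symbol of order $k$ of $\cQ P$ is the image of $P$ in
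$\sT_{k,\kappa}$, forms being identified with Clifford elements by
antisymmetrization.
\end{itemize}
Condition (Q2) is implicit in \cite{M}, and uniqueness always fails without it;
see Remark~\ref{rem:Q2}. As $\g$ acts only locally, module maps on $M$ are maps
of sheaves. No continuity is assumed. On $\R^n$ we prove uniqueness among all
linear maps of global sections.

\begin{theorem}[Michel]\label{thm:main}
If $n\nu\notin\{1,2,3,\dots\}$, there is exactly one equivariant superization
and exactly one equivariant quantization.
\end{theorem}

This is the main theorem of \cite{M} (Theorem 4.5 there, where the exceptional
weights are only said to be rational) together with its refinement
\cite[Corollary 4.8]{M}. It includes the important case $\nu=0$.

\subsection{Earlier proofs}
The scalar analogue is due to Duval, Lecomte and Ovsienko \cite{DLO}, who match
eigenvectors of Casimir operators. Michel's proof, announced in \cite{Mspin},
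follows their method. It describes the Euclidean invariant operators by Weyl's
invariant theory, computes the Casimir operators of the three modules, and
diagonalizes that of $\sT$ by decomposing $S\R^n\otimes\Lambda\R^n$ into
irreducibles. This proves the theorem outside some set of rational numbers.
Two more results are needed to shrink that set. One is the criterion of
\cite{Mclass}, which is proved by a limit in $\nu$ from the generic case. The
other is a classification of the conformally invariant operators on $\sT$
\cite[Theorem 4.3]{M}.

The Casimir method has more conceptual forms, due to Boniver and Mathonet
\cite{BM} and to \v{C}ap and \v{S}ilhan \cite{CS}; see also \cite{MR}, and
\cite{CG} for a treatment of the projective case through category
$\mathcal O$. The construction of \cite{CS} gives the composite $\sT\to\sD$,
even on curved manifolds. It still decomposes the symbols into irreducibles,
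and it excludes the weights at which Casimir eigenvalues collide, whether or
not they are really exceptional.

\subsection{What is new}
The statement is Michel's; the contribution of this note is the proof. It uses
no Casimir operator or infinitesimal character, no decomposition into
irreducibles, no invariant theory, no classification of invariant operators
and no limit in $\nu$. It constructs both maps at once and arrives directly at
the condition $n\nu\notin\{1,2,\dots\}$, which is sharp
(Remark~\ref{rem:sharp}). The only representation theory it needs is that a
nonzero finite-dimensional $\mathfrak{o}(n,\C)$-module has a highest weight
vector. From \cite{Mgeo,M} we take only the setting described above.

Several of the tools are borrowed. Fourier transforming the equivariance
equations is the F-method of \cite{KOSS}. Lemma~\ref{lem:eig} is a weak form of
an eigenvalue formula of Bracken--Green and Fegan \cite{BG,F}.
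Lemma~\ref{lem:const} says that certain generalized Verma modules have no
singular vectors of positive degree; see \cite{XZ} for related irreducibility
results. The dimension count in Lemma~\ref{lem:solve} is modelled on the
construction of the intertwining operator for Dunkl operators \cite{DJO}. That
translations and dilations force a map to be differential was observed in
\cite{LO}. We prove everything we use from this list.

\section{The three modules in a chart}

Let $U\subset\R^n$ be a convex conformal chart. Put
\[
W=\C[p_1,\dots,p_n]\otimes\Lambda[\xi^1,\dots,\xi^n],
\qquad E=C^\infty(U)\otimes W .
\]
A monomial of degree $k$ in $p$ and $\kappa$ in $\xi$ has \emph{$p$-degree} $k$
and \emph{Hamiltonian degree} $2k+\kappa$. Let $W_k$ and $E_k$ be the parts of
$p$-degree $k$. Throughout, ``lowers'' means ``strictly lowers''.

Trivialize densities by $|dx|$, and spinors by the orthonormal frame
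proportional to $(\partial_i)$. The Clifford generators satisfy
$\gamma^i\gamma^j+\gamma^j\gamma^i=-2\eta^{ij}$. With $h=\hbar/\sqrt{-1}$, the
normal ordering
\[
u(x)\,\xi^{j_1}\cdots\xi^{j_\kappa}p^\alpha\longmapsto
u(x)\,2^{-\kappa/2}\gamma^{j_1}\cdots\gamma^{j_\kappa}(h\partial)^\alpha
\qquad(j_1<\dots<j_\kappa)
\]
identifies $E$ with $\sD$ over $U$, and the two degrees with the two orders. It
therefore identifies $E$ with $\sS$ and $\sT$ as well, with the normalizations
of \cite{M}. The definitions become:
\begin{itemize}
\item a module map $\fS:\sT\to\sS$ is a superization if and only if it
preserves the Hamiltonian degree and $\fS-1$ lowers the $p$-degree;
\item a module map $\cQ:\sS\to\sD$ is a quantization if and only if $\cQ-1$
lowers both degrees.
\end{itemize}
Such maps are automatically bijective, being locally unipotent.

We now write down the three actions $\rho_\sT,\rho_\sS,\rho_\sD$ of $\g$ on
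$E$. Let $\star$ be the Clifford product transported to $\Lambda[\xi]$; it is
the exterior product plus terms of lower degree. Put
$\omega_X=(\partial_jX_m)\xi^j\xi^m$. Kosmann's derivative is
\[
L^\lambda_X=X^j\partial_j-\tfrac18(\partial_jX_m)[\gamma^j,\gamma^m]
+\lambda\Div X,
\]
which is the normal ordering of
$h^{-1}X^jp_j-\frac12\omega_X+\lambda\Div X$. Since $X$ is at most quadratic,
the Leibniz rule gives
\begin{equation}\label{eq:D}
\rho_\sD(X)P=\rho_\sT(X)P
+\tfrac h2(\partial_{p_j}P)\star\partial_j\omega_X
-h\lambda(\partial_j\Div X)\partial_{p_j}P
-\tfrac h2(\partial_j\partial_lX^m)p_m\partial_{p_j}\partial_{p_l}P,
\end{equation}
where the part that preserves both degrees is
\begin{equation}\label{eq:T}
\rho_\sT(X)P=X^j\partial_jP-(\partial_jX^m)p_m\partial_{p_j}P
-\tfrac12[\omega_X,P]_\star+\nu(\Div X)P .
\end{equation}
Here $-\frac12[\omega_X,\cdot\,]_\star$ is the derivation
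$\xi_m\mapsto\frac12(\partial_jX_m-\partial_mX_j)\xi^j$. The part of
\eqref{eq:D} that preserves the Hamiltonian degree is
\begin{equation}\label{eq:S}
\rho_\sS(X)P=\rho_\sT(X)P+\tfrac h2(\partial_j\omega_X)\,\partial_{p_j}P .
\end{equation}
Formulas \eqref{eq:T} and \eqref{eq:S} are exactly the tensorial and
Hamiltonian actions written out in \cite[\S2.7]{M}.

Very little of this will be used. Call a representation $\rho$ of $\g$ on $E$
\emph{triangular} if it agrees with $\rho_\sT$ on translations and linear
fields, and
\[
\rho(Y_i)=\rho_\sT(Y_i)+A_i,\qquad A_i\in\End W,\quad A_iW_k\subset W_{k-1}.
\]
The extra terms in \eqref{eq:D} and \eqref{eq:S} involve only the second
derivatives of $X$, which are constant. Hence:
\begin{equation}\label{eq:key}
\begin{gathered}
\text{$\rho_\sS$ and $\rho_\sD$ are triangular;}\\
\text{$\rho_\sS$ preserves the Hamiltonian degree, and $\rho_\sD-\rho_\sS$
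lowers it.}
\end{gathered}
\end{equation}
Let $J_{ij}=-J_{ji}\in\mathfrak{o}(n,\C)$ be the map
$e_m\mapsto\eta_{jm}e_i-\eta_{im}e_j$ of $\C^n$. It acts on $W$ as a
derivation, with $p_m$ and $\xi_m$ both transforming like $e_m$. On $E_k$,
formula \eqref{eq:T} gives
\begin{equation}\label{eq:gen}
\begin{gathered}
\rho_\sT(\partial_i)=\partial_i,\qquad
\rho_\sT(x^j\partial_j)=x^j\partial_j+n\nu-k,\\
\rho_\sT(Y_i)=x^jx_j\,\partial_i-2x_i(x^j\partial_j+n\nu-k)-2x^jJ_{ij}.
\end{gathered}
\end{equation}

\section{Polynomial solutions}

\emph{In this section and the next we assume $n\nu\notin\{1,2,3,\dots\}$.}

Let $\cP=\C[z_1,\dots,z_n]\otimes W$, $D^j=\partial/\partial z_j$ and
$\Box=D^jD_j$. The substitution
\[
\partial_j\mapsto z_j,\qquad x^j\mapsto-D^j
\]
is an isomorphism of Weyl algebras. Let $B$ be an operator on $E$ that is, on
each $E_k$, a differential operator with polynomial coefficients. The
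substitution turns it into an operator $\hat B$ on $\cP$, and the map
$B\mapsto\hat B$ is multiplicative and injective.

Let $f\in\cP$ be homogeneous of degree $r$ in $z$, with values in $W_k$. Then
$\Box(z_if)=z_i\Box f+2D_if$ and $D^j(z_jf)=(n+r)f$, so \eqref{eq:gen} gives
\begin{equation}\label{eq:K}
\hat\rho_\sT(Y_i)f=z_i\Box f+2J_{ij}D^jf-2c\,D_if,
\qquad c=n+k-1+r-n\nu .
\end{equation}
In particular, the operators $\hat\rho_\sT(Y_i)$ kill the constants
$W\subset\cP$. We first show that their common kernel contains nothing else.

\begin{lemma}\label{lem:eig}
Suppose that $v_1,\dots,v_n\in W_k$ are not all zero and that
$J_{ij}v^j=a\,v_i$ for all $i$. Then $a$ is an integer and $a\le n+k-1$.
\end{lemma}

\begin{proof}
View $v$ as the linear map $e_i\mapsto v_i$. The equation is tensorial, so its
solutions form an $\mathfrak{o}(n,\C)$-submodule of $\Hom(\C^n,W_k)$, and we
may write it in any basis. Choose a basis with $\eta_{ij}=\delta_{i'j}$, where
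$i'=n+1-i$; note that $i'\neq i$. Dropping the summation convention and
putting $F_{ij}=J_{ij'}$, we have
\[
a\,v(e_i)=\sum_jF_{ij}\,v(e_j),\qquad
F_{ij}e_m=\delta_{jm}e_i-\delta_{i'm}e_{j'} .
\]
We may take $v$ to be a highest weight vector, so that it commutes with
$F_{ij}$ for $i<j$. Let $i$ be the least index with $v(e_i)\neq0$. The terms
with $j<i$ vanish. A term with $j>i$ equals $v(F_{ij}e_j)$, which is $v(e_i)$
if $j\neq i'$ and $0$ if $j=i'$. Thus $a\,v(e_i)=(F_{ii}+N)\,v(e_i)$ for an
integer $N\le n-2$. Finally, $F_{ii}$ multiplies each monomial of $W_k$ by an
integer $\le k+1$.
\end{proof}

\begin{lemma}\label{lem:const}
If $f\in\cP$ and $\hat\rho_\sT(Y_i)f=0$ for all $i$, then $f$ is constant.
\end{lemma}

\begin{proof}
Suppose not. The operators \eqref{eq:K} preserve $k$ and lower $r$ by one, so
we may assume that $f\neq0$ is homogeneous of degree $r\ge1$, with values in
$W_k$. Then
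\begin{equation}\label{eq:sing}
\tfrac12z_i\Box f+J_{ij}D^jf=c\,D_if .
\end{equation}
Let $\varphi=\Box^sf$ be the last nonzero term of the sequence
$f,\Box f,\Box^2f,\dots$

Suppose that $\varphi$ is not constant, so that $2s<r$. Apply $\Box^s$ to
\eqref{eq:sing}. Since
$\Box^s(z_i\Box f)=z_i\Box\varphi+2sD_i\varphi$ and $\Box\varphi=0$, we get
\[
J_{ij}D^j\varphi=(c-s)D_i\varphi .
\]
Evaluate this at a point where the gradient of $\varphi$ is nonzero. By
Lemma~\ref{lem:eig}, $c-s$ is an integer $\le n+k-1$. That is, $n\nu$ is an
integer $\ge r-s\ge1$.

Suppose that $\varphi$ is constant, so that $r=2s$ and $\Box f\neq0$. Apply
$D^i$ to \eqref{eq:sing} and sum over $i$. The middle term vanishes because
$J_{ij}$ is skew, which leaves $\frac12(n+r-2)\Box f=c\,\Box f$. Hence
$n\nu=k+(n+r)/2$, a positive integer.

Both cases contradict the assumption on $\nu$.
\end{proof}

Let $\cP_d\subset\cP$ be the part of total degree $d$ in $(z,p)$. It is
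finite-dimensional.

\begin{lemma}\label{lem:solve}
Let $\rho$ be triangular, and let $\cH\subset\cP$ be the common kernel of the
operators $K_i=\hat\rho(Y_i)$. Then $f\mapsto f(0)$ is a bijection $\cH\to W$,
and its inverse maps $W_k$ into $\cP_k$.
\end{lemma}

\begin{proof}
Let $0\neq f\in\cH$. The component of $f$ of highest $p$-degree is killed by
all $\hat\rho_\sT(Y_i)$, so it is a nonzero constant by Lemma~\ref{lem:const}.
Hence $f(0)\neq0$, which proves injectivity.

The $K_i$ commute and map $\cP_d$ to $\cP_{d-1}$. So the linear map
\[
\tau f=\sum_{\alpha\in\mathbb{N}^n}z^\alpha\,(K^\alpha f)(0),
\qquad K^\alpha=K_1^{\alpha_1}\cdots K_n^{\alpha_n},
\]
sends each $\cP_d$ to itself. Given $f\neq0$, choose $\alpha$ with
$K^\alpha f\neq0$ and $|\alpha|$ maximal. Then $K^\alpha f\in\cH$, so
$(K^\alpha f)(0)\neq0$. Thus $\tau$ is injective, and therefore bijective on
each $\cP_d$.

For $w\in W_k$ put $f=\tau^{-1}w\in\cP_k$. Then $f(0)=w$, and
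$(K^\alpha f)(0)=0$ for $\alpha\neq0$. So $\tau(K_if)=0$, and hence $K_if=0$
for all $i$.
\end{proof}

\section{Proof of the theorem}

\begin{proposition}\label{prop:Q}
Let $\rho$ be triangular. There is exactly one linear map $Q:E\to E$ such that
$Q-1$ lowers the $p$-degree and $\rho(X)Q=Q\rho_\sT(X)$ for all $X\in\g$. On
each $E_k$ it is a differential operator with constant coefficients. For
$w\in W$, the polynomial $\hat Qw$ is the element of $\cH$ with value $w$
at $0$.
\end{proposition}

\begin{proof}
\emph{Existence.} Define $\hat Q$ on $W$ as in the statement and extend it
$\C[z]$-linearly to $\cP$. It is the transform of an operator $Q$ with constant
coefficients. For $w\in W_k$, the polynomial $\hat Qw-w$ lies in $\cP_k$ and
vanishes at $0$, so $Q-1$ lowers the $p$-degree.

Put $R_X=\hat\rho(X)\hat Q-\hat Q\hat\rho_\sT(X)$. We must show that $R_X=0$.
Since $z_j=\hat\rho(\partial_j)=\hat\rho_\sT(\partial_j)$ commutes with
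$\hat Q$, we have
\[
R_{\partial_j}=0,\qquad [R_X,z_j]=R_{[X,\partial_j]} .
\]
The common kernel of all the $R_X$ is therefore a $\C[z]$-submodule of $\cP$,
and it suffices to show that it contains every $w\in W$. For $X=Y_i$, both
terms of $R_Xw$ vanish. For linear $X$, the operator
$\hat\rho(X)=\hat\rho_\sT(X)$ preserves the degree in $z$, so it commutes with
evaluation at $0$. It also preserves $\cH$, because $[X,Y_i]$ is a linear
combination of the $Y_j$. Hence it commutes with the inverse $\hat Q|_W$ of the
evaluation map $\cH\to W$, that is, $R_Xw=0$.

\emph{Uniqueness.} Suppose that the difference of two such maps is nonzero on
$E_k$. Let $B:E_k\to E_{k-r}$ be its nonzero component with $r$ least. Then
$r\ge1$, and $B$ commutes with $\rho_\sT(\g)$ because $\rho$ is triangular.

We first check that $B$ is a differential operator. For $a\in U$ let
$\theta=(x-a)^j\partial_j\in\g$. By \eqref{eq:gen}, $B(\theta-r)=\theta B$, so
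$(Bu)(a)=0$ for all $u$ in the image of $\theta-r$. This image contains the
homogeneous polynomials in $x-a$ of degree $\neq r$. It also contains every $u$
with zero $r$-jet at $a$, because then
\[
u=(\theta-r)\int_0^1t^{-r-1}\,u\bigl(a+t(x-a)\bigr)\,dt ,
\]
with an integrand that is smooth in $(t,x)$ by Taylor's formula. Hence
$Bu=\sum_{|\alpha|=r}b_\alpha(x)\,\partial^\alpha u$. The coefficients
$b_\alpha w=B(x^\alpha w)/\alpha!$ are constant, since $B$ commutes with the
$\partial_j$ and kills polynomials of degree $<r$.

For $w\in W_k$ we now have
$\hat\rho_\sT(Y_i)\hat Bw=\hat B\hat\rho_\sT(Y_i)w=0$. The polynomial
$\hat Bw=\sum z^\alpha b_\alpha w$ is homogeneous of degree $r\ge1$, so it is
zero by Lemma~\ref{lem:const}. Thus $B=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first work on $U$. By \eqref{eq:key}, Proposition~\ref{prop:Q} applies to
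$\rho_\sS$ and $\rho_\sD$, and gives isomorphisms $Q_\sS:\sT\to\sS$ and
$Q_\sD:\sT\to\sD$. By its uniqueness statement, any superization equals
$Q_\sS$, and any quantization $\cQ$ satisfies $\cQ\,Q_\sS=Q_\sD$. So the only
candidates are
\[
\fS=Q_\sS,\qquad \cQ=Q_\sD Q_\sS^{-1}.
\]

It remains to check the Hamiltonian degree. Give $z$ Hamiltonian degree $0$,
and let $w\in W$ be nonzero and homogeneous of Hamiltonian degree $\ell$. Let
$f$ be the nonzero component of $\hat Q_\sD w$ of highest Hamiltonian degree.
By \eqref{eq:key}, the equations $\hat\rho_\sD(Y_i)\hat Q_\sD w=0$ imply
$\hat\rho_\sS(Y_i)f=0$. So $f(0)\neq0$ by Lemma~\ref{lem:solve}. But $f(0)$ is
a homogeneous component of $(\hat Q_\sD w)(0)=w$. Hence $f$ has degree $\ell$,
$f(0)=w$, and $f=\hat Q_\sS w$. This shows that $Q_\sS$ preserves the
Hamiltonian degree and that $Q_\sD-Q_\sS$ lowers it. Therefore $\fS$ is a
superization, and $\cQ-1=(Q_\sD-Q_\sS)Q_\sS^{-1}$ lowers both degrees, so $\cQ$
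is a quantization.

These maps are differential operators, so they restrict to open subsets. The
definitions of superization and quantization do not refer to a chart. By
uniqueness, the maps built in two charts therefore agree on small convex
subsets of the overlap. They glue to maps on $M$, which are unique because they
are locally unique.
\end{proof}

\section{Remarks}

The following remarks are not needed for the proof. In them $M=\R^n$.

\begin{remark}[An example]
For $\rho_\sS$, formula \eqref{eq:S} gives $A_ip_m=-2h\,\xi_i\xi_m$. Also
$J_{ij}(\xi^j\xi_m)=(n-2)\xi_i\xi_m$. By \eqref{eq:K}, the element of $\cH$
with value $p_m$ is $p_m+\frac{h}{n\nu-2}z_j\xi^j\xi_m$. Hence
\[
\fS(u^mp_m)=u^mp_m+\frac{h}{n\nu-2}(\partial_ju_m)\,\xi^j\xi^m ,
\]
in agreement with \cite[Theorem 5.1]{M}.
\end{remark}

\begin{remark}[Condition (Q2)]\label{rem:Q2}
Definition 2.9 of \cite{M} lists only (Q1). Condition (Q2) enters in the local
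formula that follows that definition, and in the proof of
\cite[Theorem 4.5]{M}, which matches eigenvectors with the same leading term
in $p$. It cannot be omitted. Let $B$ send $u\,\xi^1\cdots\xi^n\in\sT_{0,n}$ to
$u\in\sT_{0,0}$ and kill the other summands of $\sT$. Then $B$ is a module map
for every $\nu$, and $\cQ\fS(1+B)\fS^{-1}$ is a second module isomorphism
satisfying (Q1).
\end{remark}

\begin{remark}[Sharpness]\label{rem:sharp}
The conclusion of Theorem~\ref{thm:main} fails whenever $m=n\nu$ is a positive
integer. Write $|p|^2=p^jp_j$ and put
\[
(w,w^j)=
\begin{cases}
(|p|^m,\ |p|^{m-2}p^j)&\text{if $m$ is even},\\
(|p|^{m-1}p_i\xi^i,\ |p|^{m-1}\xi^j)&\text{if $m$ is odd}.
\end{cases}
\]
Then $w\in W_m$ is rotation invariant, and the $w^j$ span a copy of $\C^n$ in
$W_{m-1}$. By \eqref{eq:gen}, the elements $uw$ and $u_jw^j$ of $\sT$ transform
as functions and as $1$-forms. So the exterior derivative
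$B(uw)=(\partial_ju)w^j$ is equivariant. Extend it by zero, using a bigraded
rotation-invariant complement of $\C w$ in $W$. The result is an endomorphism
of $\sT$ that lowers both degrees. If $\fS$ and $\cQ$ exist, then
$\cQ\fS(1+B)\fS^{-1}$ is a second equivariant quantization.
\end{remark}

\end{document}
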